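\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{$q$-deformed irrationals are quadratic or transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-real numbers, continued fractions, holonomic series, logarithmic capacity,
Hankel determinants, natural boundary.}

\begin{abstract}
We prove that the Morier-Genoud--Ovsienko $q$-deformation of a real number~$x$ is an
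algebraic function of~$q$ only when $x$ is rational or quadratic.
For every other~$x$ it satisfies no linear differential equation with polynomial coefficients,
and its singularities cannot be confined to a set of capacity zero.
This proves, in a stronger form, a conjecture of Ovsienko and Ustinov.
The proof goes through the borderline case of P\'olya's rationality theorem.
We also show that a convergent holonomic series with integer coefficients and Hankel
determinants at most $e^{o(n^2)}$ is rational or quadratic,
and we find the natural boundary of almost every $q$-real.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The $q$-integers $[a]_q=1+q+\cdots+q^{a-1}$ were extended to rational numbers by
Morier-Genoud and Ovsienko~\cite{MGO}, and then to all real numbers~\cite{QR}.
The $q$-real $[x]_q$ is a Laurent series with integer coefficients.
For the golden ratio one gets
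$$
[\varphi]_q=1+q^2-q^3+2q^4-4q^5+\cdots
=\frac{q^2+q-1+\sqrt{(q^2+3q+1)(q^2-q+1)}}{2q}.
$$
Leclere and Morier-Genoud~\cite{LMG} showed that every quadratic irrational behaves in this way:
its equation has a $q$-analogue with polynomial coefficients.

The problem of algebraic numbers of higher degree was raised in~\cite{QR}.
Ovsienko and Ustinov~\cite{OU} studied the cubic case and conjectured that
a $q$-deformed cubic irrational never satisfies a cubic equation with polynomial coefficients.
More generally, one wants to know which $q$-reals belong to the classical families of functions.
We answer this question for all real~$x$. There are three main results.

\begin{enumerate}
\item[{\bf A}]
If $x$ is neither rational nor quadratic, then $[x]_q$ is {\it transcendental} and {\it not holonomic}.
Moreover, its singularities, on all sheets together, are not contained in a set of capacity zero
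(Theorem~\ref{MainThm}).
This applies to $\sqrt[3]{2}$ and to~$\pi$, and needs no information about their continued fractions.

\item[{\bf B}]
A convergent holonomic series in $1/z$ with integer coefficients is {\it rational or quadratic}
if it is holomorphic outside a set of capacity one (Theorem~\ref{CapThm}).
The same is true if its Hankel determinants are at most $e^{o(n^2)}$ (Theorem~\ref{HankThm}).

\item[{\bf C}]
Almost all $q$-reals have the same {\it natural boundary},
and their radius of convergence is exactly $\frac{3-\sqrt5}{2}$ (Theorem~\ref{BoundThm}).
\end{enumerate}

The proof of {\bf A} has three steps.

\begin{enumerate}
\item[(a)]
The substitution $z^2=q-1+q^{-1}$ turns every $q$-irrational into a continued fraction whose
partial quotients are $z-1$, $z$ and $z+1$.

\item[(b)]
If such a fraction has few singularities, a maximum principle on its Riemann surface shows that
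it is holomorphic outside a set of capacity one.

\item[(c)]
Counting integer polynomials on this set gives a quadratic equation,
and then the fraction is eventually periodic.
\end{enumerate}

The analytic study of $q$-reals has mostly concerned convergence.
The lower bound $\frac{3-\sqrt5}{2}$ for the radius was proved for rationals in~\cite{EGMS}
and for all reals by Etingof and Ovsienko~\cite{EO};
see~\cite{Elz} for the relation to quasi-Fuchsian groups.
Etingof~\cite{Eti} showed that uncountably many~$x$ have radius at most $\frac{3-\sqrt5}{2}$.
He also showed that for some special numbers, such as $e$ and $\cot 1$, the series is meromorphic in
the unit disc, so that the circle is a natural boundary by the P\'olya--Carlson theorem.
These are the closest earlier cases of {\bf A} known to us.

Steps (b) and (c) give an analogue for continued fractions of Szeg\H{o}'s theorem on power series with
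finitely many distinct coefficients~\cite{Sze}.
For self-adjoint Jacobi matrices such an analogue is due to Remling~\cite{Rem},
but our fractions are not self-adjoint.
Step~(b) is a form of Stahl's theorem on Pad\'e approximants~\cite{Sta}.
We derive it by the method that Eremenko and Sodin~\cite{ES} used for Nevanlinna's second main theorem.
Step~(c) is of the same nature as the arithmetic holonomy bounds of~\cite{BC,CDT},
and its counting argument is that of Perelli and Zannier~\cite{PZ}.

\section{Algebraic and holonomic $q$-reals}

In this section we recall the $q$-reals and state the theorems.

\subsection{The main definitions}
The matrices
$$
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
L_q=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix},\qquad
S_q=\begin{pmatrix}0&-q^{-1}\\1&0\end{pmatrix}
$$
define an action $\gamma\mapsto\gamma_q$ of $\PSL(2,\Z)$ by linear-fractional transformations.
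The $q$-rationals are determined by $[0]_q=0$ and
\begin{equation}\label{EquivEq}
[\gamma(x)]_q=\gamma_q\big([x]_q\big);
\end{equation}
see~\cite{MGO,LMG}. In particular, $[\infty]_q=\infty$ and $[x+1]_q=q[x]_q+1$.
If rationals $x_m$ tend to an irrational~$x$, the expansions of $[x_m]_q$ at $q=0$ converge
coefficientwise to a series $[x]_q$ that depends only on~$x$~\cite{QR}.
Formula~\eqref{EquivEq} remains valid.

A series is {\it holonomic} if it satisfies a non-trivial linear differential equation with
polynomial coefficients.
A subset of~$\C$ is {\it polar} if its outer logarithmic capacity is zero.
Countable sets are polar.

\begin{defn}
A meromorphic germ at a point~$a$ of the Riemann sphere is {\it freely continuable}
if there is a polar set~$E$ such that the germ has a meromorphic continuation along every path that
starts at~$a$ and afterwards stays in $\C\setminus E$.
\end{defn}

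The set~$E$ need not be closed, and there may be infinitely many branches.

\subsection{The classification}

\begin{thm}\label{MainThm}
For a real number $x$, the following are equivalent.

(i) $x$ is rational or quadratic.

(ii) $[x]_q$ is algebraic over $\C(q)$.

(iii) $[x]_q$ is holonomic.

(iv) $[x]_q$ is freely continuable.
\end{thm}

The proof is completed in Section~\ref{PMainSec}.
The conjecture of~\cite{OU} is contained in the case of degree three of the next statement.

\begin{cor}
If $x$ is a real algebraic number of degree at least~$3$, then $[x]_q$ is transcendental over~$\C(q)$.
Its coefficients satisfy no non-trivial linear recurrence with polynomial coefficients.
\end{cor}

The functions that can be continued along all paths avoiding some countable set form a class
closed under arithmetic operations, composition, differentiation, integration,
and solving algebraic or linear differential equations~\cite{Kho}.
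By Part~(iv), no combination of these operations produces $[\sqrt[3]{2}]_q$ or $[\pi]_q$
from functions meromorphic in~$\C$.

\begin{ex}
It was shown in~\cite{OU} that $X=[2\cos\frac{2\pi}{7}]_q$ satisfies
$$
X^3-B_+X^2-(q^{-1}B_++3q^{-2})X-q^{-3}=0
$$
for a Laurent series $B_+(q)$, and it was left open whether this series is infinite.
If $B_+$ were holonomic, $X$ would be freely continuable. Hence $B_+$ is not holonomic.
\end{ex}

\subsection{Series with integer coefficients}
Consider a series convergent near infinity, and its Hankel determinants:
$$
f(z)=\sum_{k\geq0}c_kz^{-k-1},\qquad H_n=\det(c_{i+j})_{0\leq i,j<n}.
$$
When we say that $f$ is holomorphic outside a compact set~$K$, we assume that the complement
of~$K$ is connected.
P\'olya~\cite{Pol} proved that then $\limsup|H_n|^{1/n^2}\leq\capa K$.
Consequently, $f$ is rational if the $c_k$ are integers and $\capa K<1$.
Capacity one allows exactly one more possibility.

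\begin{thm}\label{CapThm}
Let $f$ be freely continuable, with integer coefficients.
If $f$ is holomorphic outside a compact set of capacity at most~$1$,
then $f$ has degree at most~$2$ over~$\Q(z)$.
\end{thm}

The geometric assumption can be replaced by a weaker numerical one.

\begin{thm}\label{HankThm}
Let $f$ be freely continuable, with integer coefficients.
If $\limsup|H_n|^{1/n^2}\leq1$, then $f$ has degree at most~$2$ over~$\Q(z)$.
\end{thm}

The proofs are in Sections~\ref{PCapSec} and~\ref{PHankSec}.
Only Theorem~\ref{CapThm} is needed for Theorem~\ref{MainThm}.

\begin{ex}
(a) For the Catalan numbers, $K=[0,4]$ has capacity~$1$, all $H_n$ equal~$1$, and $f$ is quadratic.

(b) The cubic series $(1-9z^{-m})^{1/3}-1$ has integer coefficients and is holomorphic outside
$\{z:z^m\in[0,9]\}$, a set of capacity $(9/4)^{1/m}$.
So the constant~$1$ cannot be increased in either theorem.
\end{ex}

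\subsection{The natural boundary}
Let $\Sigma$ be the set of non-zero poles of all the $q$-rationals $[y]_q$, $y\in\Q$.
By~\cite{EGMS}, it does not meet the disc $|q|<\frac{3-\sqrt5}{2}$.
Let $\Omega$ be the connected component of $\C\setminus\overline\Sigma$ containing~$0$.
Since $[\frac1n]_q=q^{n-1}/[n]_q$, the domain~$\Omega$ lies in the unit disc.

\begin{thm}\label{BoundThm}
Every $q$-real is holomorphic in $\Omega\setminus\{0\}$.
For almost every~$x$, the series $[x]_q$ has no meromorphic continuation along any path that
leaves~$\Omega$, and its radius of convergence equals $\frac{3-\sqrt5}{2}$.
\end{thm}

This is the subject of Section~\ref{BoundSec}.

\section{$q$-reals and Jacobi continued fractions}\label{JacSec}

In this section we rewrite every $q$-irrational in terms of a continued fraction
\begin{equation}\label{JEq}
f(z)=\cfrac{1}{z+b_1+\cfrac{1}{z+b_2+\cfrac{1}{z+b_3+\cdots}}}
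\end{equation}
with bounded integers~$b_n$. Such a fraction is a series in~$1/z$ with integer coefficients.

\subsection{The change of variable}
Put
$$
z^2=q-1+q^{-1},\qquad\hbox{more precisely,}\qquad z^{-1}=q^{1/2}(1-q+q^2)^{-1/2}.
$$
This identifies Laurent series in $q^{1/2}$ with Laurent series in~$1/z$, and preserves convergence.

Let $x=[a_1,a_2,\ldots]>1$ be irrational. Define
$$
(e_1,e_2,\ldots)=(\underbrace{1,\ldots,1}_{a_1},\underbrace{-1,\ldots,-1}_{a_2},
\underbrace{1,\ldots,1}_{a_3},\ldots),
\qquad
b_n=(-1)^{n+1}\,\frac{e_n+e_{n+1}}{2}.
$$
Thus $b_n\in\{-1,0,1\}$. Let $f_x$ be the corresponding fraction~\eqref{JEq}.

\begin{prop}\label{JProp}
One has
$$
[x]_q=\frac{z-q+(1-z)f_x}{z-1+(1-q)f_x}.
$$
\end{prop}

\begin{proof}
Consider the invertible matrices
$$
A=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad
B=\begin{pmatrix}0&-q^{-1}\\q&1\end{pmatrix},\quad
T=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
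\Phi=\begin{pmatrix}1-z&q-1\\1-q&q-z\end{pmatrix}.
$$
Up to scalars, $R_q=AS_q$, $L_q=A^{-1}S_q$, $S_q^2=\mathrm{Id}$ and $B=S_qAS_q$.
The matrix $\Phi=(q-z)\,\mathrm{Id}+(1-q)A$ commutes with~$A$,
and the relation between $z$ and~$q$ gives
$$
B\,\Phi=\begin{pmatrix}1-q^{-1}&q^{-1}z-1\\1-qz&q^2-z\end{pmatrix}=\Phi\,TAT^{-1}.
$$
The product of the first $2m$ letters of the word $R_q^{a_1}L_q^{a_2}R_q^{a_3}\cdots$ is therefore,
up to a scalar,
$$
A^{e_1}B^{e_2}\cdots A^{e_{2m-1}}B^{e_{2m}}
=\Phi\,\big(A^{e_1}T\,A^{e_2}T^{-1}\cdots A^{e_{2m}}T^{-1}\big)\,\Phi^{-1}.
$$
Its value at~$0$ is a $q$-rational $[x_m]_q$, and $x_m\to x$. Thus $[x_m]_q=\Phi(X_1)$, where
$$
X_{2m+1}=\Phi^{-1}(0)=\frac{1-q}{1-z},\qquad X_n=A^{e_n}\big((-1)^{n+1}z+X_{n+1}\big).
$$
For $e=\pm1$ one has $A^e(X)=\frac{1+e}{2}-\big(X-\frac{1-e}{2}\big)^{-1}$.
After the substitution $X_n=\frac{1+e_n}{2}+(-1)^ny_n$, the recursion becomes
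$$
y_n=\frac{1}{z+b_n+y_{n+1}}.
$$
The series $y_{2m+1}$ has no positive powers of~$z$, so $y_1\to f_x$ coefficientwise as $m\to\infty$.
Since $X_1=1-y_1$, we obtain $[x]_q=\Phi(1-f_x)$, which is the stated formula.
\end{proof}

The series $f_x$ determines the~$b_n$ and hence~$x$.
After a translation by an integer, it follows that distinct irrationals have distinct $q$-deformations.

\begin{ex}
(a) For the golden ratio all $b_n$ vanish and $f_\varphi=\frac12(\sqrt{z^2+4}-z)$.
Here $z^2+4=q^{-1}(q^2+3q+1)$.

(b) For $\sqrt[3]{2}=[1,3,1,5,1,\ldots]$, the sequence $(b_n)$ starts with $0,1,-1,0,0,1,-1,1,-1,0$.
\end{ex}

\subsection{Basic properties of the convergents}\label{ConvSec}
Let $(b_n)$ be any bounded sequence of integers, and let $\rho=3+\max|b_n|$.
Denote by $P_n/Q_n$ the convergents of~\eqref{JEq}, with $Q_n$ monic of degree~$n$,
and by $f_n$ the tail that starts with~$b_{n+1}$.
For $|z|\geq\rho$, the maps $y\mapsto1/(z+b_n+y)$ are uniform contractions of the disc $|y|\leq\frac12$.
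Hence the tails converge there, and $|f_n|$, $|P_n/Q_n|$, $|Q_{n-1}/Q_n|$ are at most~$\frac12$.
The usual formulas
$$
f=\frac{P_n+f_nP_{n-1}}{Q_n+f_nQ_{n-1}},\qquad
Q_{n-1}f-P_{n-1}=\frac{\pm1}{Q_n+f_nQ_{n-1}}
$$
then give
\begin{equation}\label{SizeEq}
\tfrac12\leq|Q_n|\,|Q_{n-1}f-P_{n-1}|\leq2\qquad\hbox{for }|z|\geq\rho.
\end{equation}

The next proof is Lagrange's classical argument.

\begin{lem}\label{LagLem}
If $f$ has degree at most~$2$ over $\Q(z)$, then $(b_n)$ is eventually periodic.
\end{lem}

\begin{proof}
There is a non-zero quadratic form over $\Z[z]$ that factors as
$\Psi(X,Y)=(X-fY)(\alpha X+\beta Y)$, with $\alpha,\beta\in\Z[z]+\Z[z]f$.
The tail $f_n$ is a root of the non-zero polynomial
$$
\Psi_n(X)=\Psi(P_n+XP_{n-1},\,Q_n+XQ_{n-1}).
$$
For $|z|\geq\rho$, the coefficients of its first factor are at most $2/|Q_n|$ by~\eqref{SizeEq}.
Those of the second are at most $C|z|^d|Q_n|$, with $C$ and $d$ independent of~$n$.
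So the coefficients of~$\Psi_n$ are integer polynomials bounded by $4C|z|^d$ for $|z|\geq\rho$.
There are finitely many such polynomials, and thus two of the tails coincide.
\end{proof}

\section{A maximum principle on the Riemann surface}\label{MaxSec}

In this section we attach a compact set to every multivalued, freely continuable series,
and compute its capacity for the fractions~\eqref{JEq}.

We use the following standard facts; see~\cite{Ran} and~\cite[Theorem~4.1.9]{Hor}.
\begin{enumerate}
\item[(P1)]
On a connected Riemann surface, a sequence of subharmonic functions~$v_n$ that is locally uniformly
bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in
$L^1_{\rm loc}$ to a subharmonic function~$v$.
Along this subsequence, $\limsup\max_Yv_n\leq\max_Yv$ for every compact set~$Y$.
\item[(P2)]
An inequality between two subharmonic functions that holds almost everywhere holds everywhere.
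\item[(P3)]
Let $v$ be subharmonic and bounded above in a domain of the sphere with non-polar boundary.
If $\limsup v\leq M$ at all boundary points outside a polar set, then $v\leq M$.
\end{enumerate}

We also need a theorem of Eremenko, Fuglede and Sodin~\cite{EFS}.
It says that the Riesz charge of the minimum of three or more differences of subharmonic functions
in the plane is at least the infimum of the charges of the pairwise minima.
A minimum of finitely many subharmonic functions is everywhere the limit of its averages over small discs.
So the theorem has the following consequence.
\begin{enumerate}
\item[(P4)]
If $v_1,\ldots,v_k$ and all the functions $\min(v_i,v_j)$ are subharmonic in a disc,
then so is $\min(v_1,\ldots,v_k)$.
\end{enumerate}

\subsection{Admissible pairs}
Let $f=\sum c_kz^{-k-1}$ be freely continuable and holomorphic for $|z|\geq\rho$, where $\rho\geq2$.
Let $\cX$ be the Riemann surface of all holomorphic germs at finite points obtained from~$f$ by
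analytic continuation, and $\pi:\cX\to\C$ the projection.
The original germs over $|z|>\rho$ form the {\it initial sheet}.
We call $f$ {\it multivalued} if $\pi$ is not injective.

By the Poincar\'e--Volterra theorem, the fibres of~$\pi$ are countable, and so is the set of
poles of all the branches. We add these poles to~$E$.
A path leading to a given germ over $\C\setminus E$ can be moved off~$E$,
because a disc minus a polar set is path-connected.
Consequently, {\it every path in $\C\setminus E$ lifts to $\cX$ from every point over its origin}.

\begin{defn}
Let $g$ be subharmonic on an open set of~$\C$, and $u$ subharmonic on its preimage in~$\cX$.
Neither may be identically $-\infty$ on a component.
The pair $(g,u)$ is {\it admissible} if $u(p)\leq g(\pi(p))$ for all~$p$,
with strict inequality at no more than one point of each fibre.
Its {\it defect} is the function
$$
w(z)=g(z)+\min_{\pi(p)=z}u(p),\qquad z\notin E.
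$$
\end{defn}

A pair remains admissible if it is multiplied by a positive constant, or if the same subharmonic
function of~$z$ is added to both entries.
The entrywise maximum of two admissible pairs is admissible.

\begin{lem}\label{LimLem}
Let $f$ be multivalued, and let $P_n,Q_n$ be polynomials. Put
$$
g_n=\tfrac1n\log\max(|P_n|,|Q_n|),\qquad u_n=\tfrac1n\log|Q_nf-P_n|.
$$
Assume that the $g_n$ are locally uniformly bounded above and that $\max_{|z|\leq\rho}g_n$ is bounded below.
Then a subsequence of $(g_n,u_n)$ converges in $L^1_{\rm loc}$ to an admissible pair over~$\C$.
\end{lem}

We call it a {\it limit pair} of $(P_n,Q_n)$.

\begin{proof}
One has $u_n\leq g_n+\frac1n\log(1+|f|)$.
Let $\phi_1,\phi_2$ be distinct branches of~$f$ on a disc.
Away from the zeros of $\phi_1-\phi_2$, the quantities $\max_j|Q\phi_j-P|$ and $\max(|P|,|Q|)$ are
comparable, locally uniformly in~$z$ and uniformly in $P,Q$.
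By (P1) we can therefore extract subharmonic limits $g$ and~$u$.
Almost everywhere, $u\leq g$ and the maximum of~$u$ on any two sheets equals~$g$.
By (P2) this is true everywhere.
\end{proof}

\subsection{The maximum principle}

\begin{prop}\label{MaxProp}
(i) Let $(g,u)$ be admissible near the closure of a bounded open set~$O$.
Then $w(z_0)\leq\sup_{\partial O\setminus E}w$ for every $z_0\in O\setminus E$.

(ii) If $(g,u)$ is admissible over~$\C$ and $w$ is bounded above, then $w$ is a finite constant.
\end{prop}

\begin{proof}
(i) Let $\cX_k$ be the surface of $k$-tuples of distinct points lying in a common fibre over the
domain of~$g$. It has the local coordinate~$z$. On $\cX_k$ consider
$$
w_k=g(z)+\min\big(u(p_1),\ldots,u(p_k)\big).
$$
For $i\neq j$ one has $g(z)=\max(u(p_i),u(p_j))$, and therefore
$$
\min\big(g(z)+u(p_i),\,g(z)+u(p_j)\big)=u(p_i)+u(p_j).
$$
The right-hand side is subharmonic. By (P4), so is $w_k$.

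List the points over~$z_0$ as $p_1,p_2,\ldots$; the list may be finite.
Run a Brownian motion $Z_t$ from~$z_0$ until the time~$\tau$ when it leaves~$O$.
Almost surely it avoids the polar set~$E$ (see~\cite{Doob}), and so it has lifts $p_j(t)$, $0\leq t\leq\tau$.
The tuple $\mathbf p(t)=(p_1(t),\ldots,p_k(t))$ is a Brownian motion on~$\cX_k$.
Exhaust $\cX_k$ by relatively compact open sets, and let $\tau_m$ be the smaller of $\tau$ and the
exit time from the $m$-th set.
Subharmonicity gives $w_k(\mathbf p(0))\leq\mathbb E\,w_k(\mathbf p(\tau_m))$.
The lifted path is compact, so $\tau_m=\tau$ for large~$m$.
Since $w_k\leq2\max_{\overline O}g$ along the path, Fatou's lemma yields
$$
w(z_0)\leq w_k(\mathbf p(0))\leq\mathbb E\,w_k(\mathbf p(\tau)).
$$
The reversed path also lifts, so the points $p_j(\tau)$ fill the fibre over~$Z_\tau$.
Hence $w_k(\mathbf p(\tau))$ decreases to $w(Z_\tau)$ as $k$ grows.
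Monotone convergence gives~(i).

(ii) Let $a,z_0\notin E$ and $0<\eta<|z_0-a|$.
Add $-\delta\log(|z-a|/\eta)$ to both entries and apply~(i) to the annulus $\eta<|z-a|<r$.
Letting $r\to\infty$ and then $\delta\to0$, we get $w(z_0)\leq\sup_{|z-a|=\eta}w$.
The function~$w$ is upper semicontinuous on $\C\setminus E$, so $\eta\to0$ gives $w(z_0)\leq w(a)$.
Thus $w$ is constant. It is finite because the set $\{u=-\infty\}$ has polar projection.
\end{proof}

\subsection{Pad\'e approximants and the Green function}
A {\it Pad\'e pair} of order~$n$ is a non-zero pair of polynomials of degree at most~$n$ with
$Q_nf-P_n=O(z^{-n-1})$.
Such pairs exist, and can be scaled so that Lemma~\ref{LimLem} applies.

For closed~$E$, the following statement is a version of Stahl's theorem~\cite{Sta};
see~\cite{Sue} for another use of the maximum principle in that setting.

\begin{prop}\label{GreenProp}
Let $f$ be multivalued. A limit pair of Pad\'e pairs has constant defect.
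Subtract half of this constant from both entries, and call the result $(G,U)$. Then:

(i) the set $\cD=\{U<0\}$ contains the germs of~$f$ near infinity, and projects bijectively onto a
domain $D=\C\setminus K$, where $K$ is compact and not polar;

(ii) $G\geq0$ everywhere, $U=-G$ on~$\cD$, and $G=U=0$ over $K\setminus E$;

(iii) $G$ is the Green function of~$D$, so that $G=\log|z|-\log\capa K+o(1)$ at infinity.
\end{prop}

In particular, $f$ is holomorphic outside~$K$.

\begin{proof}
The degrees and the order of vanishing give, by the maximum modulus principle,
$g\leq\log^+|z|+C$ on~$\C$ and $u\leq-\log|z|+C$ on the initial sheet.
So the defect is bounded above, and it is constant by Proposition~\ref{MaxProp}.

The pair $(G,U)$ has defect zero. Since a defect is at most~$2G$, we get $G\geq0$.
By admissibility, the open set~$\cD$ meets each fibre at most once.
It contains the initial sheet for large~$|z|$.
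On~$\cD$ one has $G+U=0$ away from~$E$, hence everywhere by (P2).
Both terms are subharmonic, so $G$ is harmonic and positive on $D=\pi(\cD)$.

Let $z\notin D\cup E$. On its fibre $0\leq\min U=-G(z)$, so $G$ and $U$ vanish there.
By upper semicontinuity, $G$ tends to~$0$ at such a point.
By (P3), $D$ has no bounded component, and so it is connected.
The two bounds above give $G=\log|z|+O(1)$ at infinity.
If $K$ were polar, $G$ would be a non-constant, non-negative harmonic function on~$\C$,
which is impossible.
Thus $G$ has all the defining properties of the Green function.
\end{proof}

If $f$ is not multivalued, it is holomorphic outside the compact set $\C\setminus\pi(\cX)\subset E$,
of capacity zero.

\begin{cor}\label{CapCor}
If a fraction~\eqref{JEq} with bounded integers $b_n$ is freely continuable,
then it is holomorphic outside a compact set of capacity at most~$1$.
\end{cor}

\begin{proof}
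We may assume that $f$ is multivalued.
The convergents of Section~\ref{ConvSec} give Pad\'e pairs.
The $Q_n$ are monic with all zeros in $|z|<\rho$, and $|P_n|\leq|Q_n|$ for $|z|\geq\rho$.
Hence they have a limit pair $(g,u)$ with $g=\log|z|+o(1)$.
By~\eqref{SizeEq} and the local boundedness of $Q_{n+1}/Q_n$, one has $u=-g$ on the initial sheet.
So the defect vanishes near infinity. Therefore $g=G$ and $\capa K=1$.
\end{proof}

\section{Counting integer polynomials}

In this section we prove Theorems~\ref{CapThm} and~\ref{MainThm}.
If $f$ had degree greater than two, we could build a function that decreases on one sheet faster than it
grows on the others. The maximum principle excludes this.

\subsection{The auxiliary function}

\begin{lem}\label{AuxLem}
Let $f$ have integer coefficients and be holomorphic outside a compact set~$K$ of capacity~$1$.
Assume that $1,f,f^2$ are linearly independent over $\Q(z)$.
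For every $\varepsilon>0$ and all large~$N$, there are polynomials $p_0,p_1,p_2$ of degree less than~$N$,
bounded by $e^{23\varepsilon N}$ on~$K$, such that
$$
F:=p_0+p_1f+p_2f^2=c\,z^{-k}+O(z^{-k-1}),\qquad|c|\geq1,\quad k>\tfrac32N.
$$
\end{lem}

\begin{proof}
The capacity equals the Chebyshev constant, so there is a monic polynomial~$\chi$, of some degree~$m$,
with $|\chi|<e^{\varepsilon m}$ on~$K$. Put $\Lambda=\{|\chi|\leq e^{\varepsilon m}\}$.
For $j=am+b$ with $0\leq b<m$, the polynomial $t_j=z^b\chi^a$ is monic of degree~$j$ and
$O(e^{\varepsilon j})$ on~$\Lambda$.
Rounding the coefficients from the top down, we find monic polynomials
$$
\tau_j=t_j+\sum_{l<j}\theta_{jl}\,t_l,\qquad|\theta_{jl}|\leq1,
$$
whose coefficients are Gaussian integers. They are $O\big((j+1)e^{\varepsilon j}\big)$ on~$\Lambda$.

Let $p_0,p_1,p_2$ run over the combinations of $\tau_0,\ldots,\tau_{N-1}$ whose coefficients are
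Gaussian integers of modulus at most $e^{21\varepsilon N}$.
This gives at least $e^{126\varepsilon N^2}$ series $p_0+p_1f+p_2f^2$.
They have Gaussian integer coefficients, and they are distinct by linear independence.
For large~$N$, the difference of two triples is bounded by $e^{23\varepsilon N}$ on~$\Lambda$,
and the difference~$F$ of the two series is bounded by $e^{23\varepsilon N}$ on~$\partial\Lambda$.

Let $cz^{-k}$ be the leading term of such a difference, so that $k>-N$.
The function $F^m\chi^k$ is holomorphic outside~$\Lambda$ and equals $c^m$ at infinity. Hence
$$
|c|\leq e^{23\varepsilon N+\varepsilon k}.
$$
For $k\leq\frac32N$ it follows that, once the preceding coefficients of one of our series are fixed,
the coefficient of $z^{-k}$ takes at most $9e^{49\varepsilon N}\leq e^{50\varepsilon N}$ values.
There are at most $\frac52N$ such~$k$, and so at most $e^{125\varepsilon N^2}$ different truncations.
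Two of the series have the same truncation, and their difference is the required~$F$.
\end{proof}

\subsection{Proof of Theorem~\ref{CapThm}}\label{PCapSec}
By P\'olya's theorem we may assume that $\capa K=1$.
Let $D=\C\setminus K$, and let $\cD\subset\cX$ be the set of germs of~$f$ at the points of~$D$.
Let $G(z)=\int\log|z-\zeta|\,d\mu(\zeta)$, where $\mu$ is the equilibrium measure of~$K$.
This function is subharmonic and non-negative on~$\C$, harmonic on~$D$, and equals $\log|z|+o(1)$ at infinity.
By Frostman's theorem, the set $I=\{z\in K:G(z)>0\}$ is polar.

Suppose that $1,f,f^2$ are linearly independent over~$\Q(z)$.

\medskip
{\bf Step 1.} {\it There is a subharmonic function $v$ on $\cX$ with $v\leq\frac23G$ everywhere
and $v=-G$ on~$\cD$.}

Apply Lemma~\ref{AuxLem} with $\varepsilon\to0$ and $N\to\infty$, and put $v_N=\frac1k\log|F|$ on~$\cX$.
The Bernstein--Walsh inequality gives $|p_j|\leq e^{N(G+23\varepsilon)}$ on~$\C$.
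Thus $v_N\leq\frac23G+o(1)$, locally uniformly on~$\cX$.

Identify $\cD$ with~$D$. The function $v_N+G$ is subharmonic on $D\cup\{\infty\}$,
with value $\frac1k\log|c|\geq0$ at infinity.
By (P1), a subsequence of $v_N$ converges to a subharmonic function $v\leq\frac23G$,
and $h=v+G$ is subharmonic on $D\cup\{\infty\}$ with $h(\infty)\geq0$.
Since $h\leq\frac53G$, it is bounded above and its upper limit is at most~$0$ on $\partial D\setminus I$.
By (P3), $h\leq0$. Its maximum is then attained at infinity, so $h=0$.

\medskip
{\bf Step 2.} Define $V=-G$ on~$\cD$ and $V=\frac23G$ on $\cX\setminus\cD$.
This function is upper semicontinuous, and $V\geq v$.
It satisfies the local sub-mean value inequality in~$\cD$ and outside the closure of~$\cD$.

A boundary point~$p$ of~$\cD$ lies over~$K$, by the identity theorem.
If $\pi(p)\notin I$, then $G$ tends to $0=G(\pi(p))$ at~$\pi(p)$.
Upper semicontinuity of~$v$ and Step~1 give $v(p)\geq0=V(p)$.
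Since $V\geq v$, the sub-mean value inequality for~$v$ at~$p$ implies the one for~$V$.

Choose a subharmonic function $\psi\not\equiv-\infty$ on~$\C$ that equals $-\infty$ on~$I$.
Then $V+\delta\psi$ is subharmonic on all of~$\cX$ for every $\delta>0$,
and $(\frac23G+\delta\psi,\;V+\delta\psi)$ is an admissible pair.

\medskip
{\bf Step 3.} On $D\setminus E$ the defect of this pair is $-\frac13G+2\delta\psi$.
Fix $z_0\in D\setminus E$ with $\psi(z_0)$ finite.
Apply Proposition~\ref{MaxProp}(i) to a large disc of radius~$r$, and let $\delta\to0$. We get
$$
G(z_0)\geq\min_{|z|=r}G.
$$
The right-hand side tends to infinity with~$r$. This contradiction proves Theorem~\ref{CapThm}.

\subsection{Proof of Theorem~\ref{MainThm}}\label{PMainSec}
Corollary~\ref{CapCor}, Theorem~\ref{CapThm} and Lemma~\ref{LagLem} together give the following.

\begin{prop}\label{SzProp}
If a fraction~\eqref{JEq} with bounded integers~$b_n$ is freely continuable,
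then $(b_n)$ is eventually periodic.
\end{prop}

The implication (i)$\Rightarrow$(ii) is proved in~\cite{LMG}, and (ii)$\Rightarrow$(iii) is classical.
The series $[x]_q$ converges near~$0$, for instance by Proposition~\ref{JProp} and Section~\ref{ConvSec}.
A linear differential equation with polynomial coefficients has finitely many singular points,
so (iii) implies~(iv).

Assume (iv), with $x$ irrational. After adding an integer, $x>1$.
By Proposition~\ref{JProp}, $f_x=1-\Phi^{-1}([x]_q)$, where $q$ is an algebraic function of~$z$
branched at $z^2=1$ and $z^2=-3$.
These four points and the values of~$z$ corresponding to $q\in E$ form a polar set.
A path from $z=\infty$ that avoids it determines a path from $q=0$ that avoids~$E$.
Hence $f_x$ is freely continuable, and $(b_n)$ is eventually periodic by Proposition~\ref{SzProp}.

The sequence $(-1)^ne_n$ is bounded, and its consecutive differences are~$2b_n$.
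So it is eventually periodic too.
The same is then true of $(e_n)$ and of the partial quotients~$(a_i)$, and $x$ is quadratic.
This completes the proof of Theorem~\ref{MainThm}.

\section{Hankel determinants}\label{HankSec}

In this section we show that P\'olya's inequality is an equality for the set~$K$ of
Proposition~\ref{GreenProp}. The coefficients of~$f$ may be complex.

\begin{prop}\label{EqProp}
If $f$ is multivalued and freely continuable, then
$$
\limsup|H_n|^{1/n^2}\geq\capa K.
$$
\end{prop}

\subsection{Singular values}
Let $G,U,D,K$ be as in Proposition~\ref{GreenProp}.
Increase $\rho$ so that $\{G<1\}$ lies in $|z|<\rho$, and put $\|Q\|=\max_{|z|\leq\rho}|Q|$.
The letter~$C$ denotes constants depending only on $f$, $K$ and~$\rho$.

Fix $0<\delta<\frac1{10}$ and put $\eta=\delta^2/5$; the words ``large $n$'' may depend on~$\delta$.
The open set $\{G<\eta\}$ contains $K$ up to a polar set.
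So it contains a finite union~$Y$ of closed discs with $\capa Y\geq e^{-\eta}\capa K$.

Give the polynomials of degree less than~$n$ the norm $\|\cdot\|_2$ of $L^2(Y)$ with respect to area.
Since $Y$ is a finite union of discs, $\max_Y|Q|=O(n)\,\|Q\|_2$.
By the Bernstein--Walsh inequality, $\|Q\|$ and $\|Q\|_2$ differ by a factor of at most $e^{Cn}$ for large~$n$.

Let $\langle Q,p\rangle$ be the coefficient of $z^{-1}$ in $fQp$.
If $P$ is the polynomial part of~$Qf$, then $\|P\|\leq Cn\|Q\|$ and
$$
Qf-P=\sum_{j\geq0}\langle Q,z^j\rangle\,z^{-j-1}.
$$
Let $s_1\leq\cdots\leq s_n$ be the singular values of this bilinear form.
For each~$k$ there is a $k$-dimensional space of polynomials~$Q$ such that
\begin{equation}\label{SingEq}
|\langle Q,p\rangle|\leq s_k\,\|Q\|_2\,\|p\|_2\qquad\hbox{whenever }\deg p<n.
\end{equation}
The number $|H_n|$ is the product of $s_1\cdots s_n$ and the Gram determinant of $1,z,\ldots,z^{n-1}$.
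The latter is the product of the squared norms of the monic orthogonal polynomials.
A monic polynomial of degree~$j$ has maximum modulus at least $(\capa Y)^j$ on~$Y$, so
\begin{equation}\label{GramEq}
|H_n|\geq(\capa Y)^{n^2}\,e^{-o(n^2)}\,s_1\cdots s_n.
\end{equation}

\begin{lem}\label{BulkLem}
For large $n$, one has $s_k>e^{-\delta n}$ for all $k\geq\delta n$.
\end{lem}

\begin{proof}
Suppose this fails for infinitely many~$n$.
By~\eqref{SingEq} we then find $Q$ with $\|Q\|_2=1$ and $\deg Q\leq(1-\delta)n$,
and a function $\phi$ with $\|\phi\|_2\leq e^{-\delta n}$, such that
$\langle Q,p\rangle=\int_Yp\,\phi$ whenever $\deg p<n$.
Let $P$ be the polynomial part of~$Qf$, and put
$$
t(z)=\int_Y\frac{\phi(\zeta)}{z-\zeta}\,d\mathrm{Area}(\zeta).
$$
Then $Qf-P-t=O(z^{-n-1})$, and $t=O(e^{-\delta n})$ locally uniformly outside~$Y$.

Let $(g,u)$ be a limit pair of $(P,Q)$, and let $M=\sup_\C\big(g-(1-\delta)G\big)$.
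This number is finite, by the bound on the degrees.
By (P1), $\max_Yg\geq0$, so $M\geq-\eta$.

The open set $D'=\{z\in D:G>\eta\}$ does not meet~$Y$.
Its boundary points outside~$E$ lie in~$D$ and satisfy $G=\eta$; it is connected, by (P3).
The functions $\frac1n\log|Qf-P-t|+G$ are subharmonic on $D'\cup\{\infty\}$.
Let $h$ be the limit of a subsequence, possibly $-\infty$.
Then $h\leq\max(u,-\delta)+G\leq M+2G$, and (P3) gives $h\leq M+2\eta$.
Therefore $u\leq\max(M+2\eta-G,\,-\delta)$ on the part of~$\cD$ over~$D'$.
On the sheet~$\cD$ over the curve $\{G=\delta\}$ we obtain
$$
g\leq M+\delta-\delta^2,\qquad u\leq M+2\eta-\delta.
$$

Put $\lambda=1-\frac\delta2$ and $M'=M+2\eta-\frac{\delta^2}2$, so that $M'<M$.
The last inequalities imply that $g\leq\lambda G+M'$ and $u\leq\lambda U+M'$ at these points.
Hence the defect of the admissible pair
$$
\big(\max(g,\,\lambda G+M'),\ \max(u,\,\lambda U+M')\big)
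$$
is at most $2M'$ on the boundary of $\{G<\delta\}$, outside~$E$.
By Proposition~\ref{MaxProp}(i), it is at most $2M'$ on $K\setminus E$.
There it is also at least $g+M'$, because $U=0$ over $K\setminus E$.
So $g\leq M'$ on $K\setminus E$.
By (P3), $g\leq(1-\delta)G+M'$ on~$D$, and by (P2) this holds on all of~$\C$.
This contradicts $M'<M$.
\end{proof}

\subsection{Proof of Theorem~\ref{HankThm}}\label{PHankSec}
We first prove Proposition~\ref{EqProp}.
We use the following standard form of P\'olya's estimate for the area of a lemniscate.
If $p\neq0$ and $\deg p\leq d$, then
\begin{equation}\label{AreaEq}
\mathrm{Area}\,\{|z|\leq1:\ |p(z)|\leq\varepsilon^d\|p\|\}\leq C\varepsilon^2.
\end{equation}

Suppose that the proposition fails.
By~\eqref{GramEq} there is $\beta>0$ such that $\sum_k\log(1/s_k)\geq\beta n^2$ for all small~$\delta$
and large~$n$.
By Lemma~\ref{BulkLem}, the terms with $k\geq\delta n$ contribute at most $\delta n^2$.
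Also $\sum_{k<\delta n}n\sqrt{n/k}\leq2\sqrt\delta\,n^2$.
So, if $\delta$ is small, for {\it every} large~$n$ there is $k=k(n)<\delta n$ with
$$
s_k\leq\exp\big(-n\sqrt{n/k}\big).
$$

Put $l=\lfloor\frac{k-1}{2}\rfloor$.
Imposing $2l$ linear conditions in the space~\eqref{SingEq}, we find $Q_n$ with $\|Q_n\|=1$ and
$$
\deg Q_n\leq n-1-l,\qquad r_n:=Q_nf-P_n=t_n+O(z^{-n-l-1}).
$$
Here $P_n$ is the polynomial part of $Q_nf$, and $t_n$ is a combination of $z^{-1},\ldots,z^{-n}$ with
coefficients at most $e^{Cn}s_k$.
The interval $J_n=[n-1-l,\,n+l]$ has length between $k/2$ and~$k$.

Let $N$ be large, let $n,m\in[N,5N]$, and put
$$
\sigma=\sqrt{N/\max(k(n),k(m))}\ \geq\ \omega:=(5\delta)^{-1/2}.
$$
Consider the polynomial
$$
W_{n,m}=P_mQ_n-P_nQ_m=Q_mr_n-Q_nr_m.
$$
If $J_n$ meets $J_m$, it is the polynomial part of $Q_mt_n-Q_nt_m$, so $\|W_{n,m}\|\leq e^{(C-\sigma)N}$.
By~\eqref{AreaEq}, both $|Q_n|$ and $|Q_m|$ exceed $e^{-\sigma N/4}$ on the unit disc outside a set of area at most
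$$
Ce^{-\sigma/10}\leq C\sigma^{-3}\leq\frac{C}{\omega}\cdot\frac{k(n)+k(m)}{N}.
$$
Outside that set, $|P_n/Q_n-P_m/Q_m|\leq e^{(C-\omega/2)N}$.

The intervals $J_n$ with $N\leq n\leq5N$ cover $[N,5N]$.
Choose a minimal subcover and order it from left to right.
Consecutive intervals meet, and no point belongs to three intervals, so the sum of their $k(n)$ is at most $20N$.
The exceptional sets of consecutive pairs thus have total area at most $C/\omega$,
which is less than~$1$ for small~$\delta$.

From now on, $J_n\ni N$ is the first interval and $J_m\ni5N$ is the last.
Summing along the chain, we get $|W_{n,m}|\leq e^{(C-\omega/2)N}$ on a subset of the unit disc of area at least~$2$.
By~\eqref{AreaEq},
$$
\|W_{n,m}\|\leq e^{(C-\omega/2)N}.
$$
Moreover, $\deg Q_n\leq N$, $\ r_n-t_n=O(z^{-N})$ and $r_m-t_m=O(z^{-5N})$.

Now let $\delta\to0$, with $N=N(\delta)$ large, and normalize all logarithms by~$N$.
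Let $(g,u)$ be a limit pair of $(P_n,Q_n)$, and $g^*$ a limit of $\frac1N\log|Q_m|$ along the same subsequence.
Since $\|Q_m\|=1$, one has $g^*\not\equiv-\infty$.
The normalized logarithms of $|t_n|$, $|t_m|$ and $|W_{n,m}|$ tend to $-\infty$ locally uniformly in $|z|\geq\rho$.
Using $Q_mr_n=Q_nr_m+W_{n,m}$ for the last inequality, we obtain on the initial sheet
$$
g\leq\log|z|+C,\qquad u\leq-\log|z|+C,\qquad g^*+u\leq-4\log|z|+C.
$$
By the first two inequalities and Proposition~\ref{MaxProp}(ii), the defect of $(g,u)$ is a finite constant.
Hence $u\geq-\log|z|+O(1)$ away from~$E$.
The third inequality and (P2) now give $g^*\leq-3\log|z|+O(1)$ at infinity.
This is impossible for a subharmonic function $g^*\not\equiv-\infty$ on~$\C$,
and Proposition~\ref{EqProp} follows.

Let $f$ be as in Theorem~\ref{HankThm}.
If it is multivalued, Proposition~\ref{EqProp} gives $\capa K\leq1$.
Otherwise it is holomorphic outside a compact set of capacity zero.
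In both cases Theorem~\ref{CapThm} applies, which proves Theorem~\ref{HankThm}.

\section{The domain of a typical $q$-real}\label{BoundSec}

In this section we prove Theorem~\ref{BoundThm}.
The proof uses a zero-one law, as in the theory of random Taylor series~\cite{RN};
for related ideas on families of M\"obius groups, see~\cite{DD}.

\subsection{Continuation to $\Omega$}
Let $y>1$ be rational. In $\Omega\setminus\{0\}$ the function $[y]_q$ omits the values $\infty,0,1$,
because $[y]_q$, $[-\frac1y]_q$ and $[\frac1{1-y}]_q$ have no poles there.
So these functions form a normal family.
For irrational $x>1$, the sequence $[x_m]_q$ from the proof of Proposition~\ref{JProp}
converges to $[x]_q$ for small $q\neq0$, by the contraction property of Section~\ref{ConvSec}.
By Vitali's theorem it converges to a holomorphic function on $\Omega\setminus\{0\}$.
Other irrationals reduce to this case by translation.

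\subsection{Proof of Theorem~\ref{BoundThm}}
Fix open discs $\Delta_0\subset\Delta\subset\C\setminus\{0\}$ with $\Delta_0\subset\Omega$.
Let $\mathcal A$ be the set of irrational~$x$ for which $[x]_q$ extends from $\Delta_0$
to a meromorphic function $F_x$ on~$\Delta$.
Countably many pairs of discs detect every continuation to a point of~$\partial\Omega$.
So it is enough to show that $\Delta\subset\Omega$ whenever $\mathcal A$ has positive measure.

Restriction of meromorphic functions from $\Delta$ to~$\Delta_0$ is continuous and injective.
By the Lusin--Souslin theorem, the set~$\mathcal A$ and the map $x\mapsto F_x$ are Borel.
By~\eqref{EquivEq}, $\mathcal A$ is invariant under $\PSL(2,\Z)$, and $F_{\gamma(x)}=\gamma_q(F_x)$.
The diagonal action of this group on $\R\times\R$ is ergodic~\cite{Hed}.
In particular, $\mathcal A$ has full measure.

For $x\neq y$, the set $Z(x,y)=\{q\in\Delta:F_x(q)=F_y(q)\}$ is discrete,
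and it is invariant under the diagonal action.
So it equals a fixed set~$Z$ for almost all pairs.
We can therefore choose $x,y$ such that $Z(\xi,y)=Z$ for every $\xi$ in the orbit of~$x$.
If $q\in Z$, then $F_x(q)$ is fixed by both $R_q$ and~$S_q$, which forces $q^2-q+1=0$.
Thus $Z$ lies on the unit circle.

Put $Y_\xi=F_\xi-\frac1{1-q}$, so that $Y_{\xi+n}=q^nY_\xi$ and $Y_\xi\not\equiv0$.
For $\xi$ in the orbit of~$x$, let $h=Y_\xi/Y_y$.
Outside $Z\cup\{1\}$, the functions $Y_\xi$ and $Y_y$ have no common zero and no common pole, and
$$
h(q)\neq q^n\qquad\hbox{for all }n\in\Z.
$$

Suppose that $\Delta$ meets the unit circle.
Near a generic point of the circle, the functions $q^n/h$ omit $0,1,\infty$.
As $n\to+\infty$ they tend to~$0$ on one side and to~$\infty$ on the other, contrary to Montel's theorem.
Hence $\Delta$ lies in the unit disc, and $Z$ is empty.

Hurwitz's theorem, applied to $h-q^n$ and $h^{-1}-q^n$, shows that $h$ has no zeros or poles in~$\Delta$.
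The same is then true of~$Y_\xi$.
In particular, $F_{x-n}\to\infty$ locally uniformly as $n\to+\infty$.
Every $q$-rational has the form $\gamma_q(\infty)$, and so it is the locally uniform limit,
in the spherical metric, of the functions $F_{\gamma(x-n)}$.
These have no poles. By Hurwitz's theorem, $\Delta$ does not meet~$\Sigma$, and so $\Delta\subset\Omega$.

Finally, $\Omega$ contains the disc $|q|<\frac{3-\sqrt5}{2}$, but not the point $-\frac{3-\sqrt5}{2}$,
which is a branch point of $[\varphi]_q$.
This gives the radius of convergence and completes the proof of Theorem~\ref{BoundThm}.

\section{Closing remarks and open questions}

We end with three problems that our methods do not settle.

\medskip
{\bf Non-linear differential equations.}
Solutions of non-linear algebraic differential equations can have natural boundaries,
as modular forms do, so Theorem~\ref{MainThm} does not exclude all such equations.
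We expect that $[x]_q$ satisfies none unless $x$ is rational or quadratic.

\medskip
{\bf The domain of an individual $q$-real.}
Is $[x]_q$ single-valued whenever $x$ is not quadratic?
Theorem~\ref{BoundThm} shows this only for almost every~$x$.
The domain does depend on~$x$, since $[e]_q$ is meromorphic in the whole unit disc~\cite{Eti}.
We do not know whether the domain of $[\sqrt[3]{2}]_q$ is~$\Omega$.

\medskip
{\bf Reduction modulo a prime.}
In characteristic~$2$ there are cubic series with finitely many distinct partial quotients~\cite{BS}.
Moreover, it follows from~\cite{Eti} that every irrational series over~$\mathbb F_2$ is the reduction
of a $q$-real. So the implication (ii)$\Rightarrow$(i) of Theorem~\ref{MainThm} fails modulo~$2$.
Which $q$-reals become algebraic modulo an odd prime?

\end{document}
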